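\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\d{{\rm d}}

\begin{document}
\title{\bf Willmore 2-spheres in the complex projective plane: failure of energy quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Willmore 2-spheres in $S^n$ arise from holomorphic data, and their energies are quantized. We show that quantization fails in every compact rank one symmetric space of non-constant curvature. More precisely, we construct a real analytic Willmore immersion $S^2\to\C P^2$ which is neither minimal nor twistor holomorphic, has a double point, and has energy between $36\pi/5$ and $61\pi/8$. As a by-product, the Li--Yau inequality fails near every point of a Riemannian manifold where the Weyl tensor is non-zero.

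\medskip
{\bf Keywords:} Willmore surfaces, complex projective plane, energy quantization, Whitney sphere, Li--Yau inequality

\medskip
{\bf MSC(2020):} 53C42, 53A31, 58E30

\section{Introduction}

Let $F$ be an immersion of a closed surface $\Sigma$ in a Riemannian manifold. Denote by $H$ its mean curvature vector, by $B^\circ$ its trace-free second fundamental form, and by $\bar K$ the ambient sectional curvature of its tangent planes. The Willmore functional is
\begin{equation}\label{eq-W}
W(F)=\int_\Sigma(|H|^2+\bar K)\,\d A=2\pi\chi(\Sigma)+\frac12\int_\Sigma|B^\circ|^2\,\d A .
\end{equation}
It depends only on the conformal class of the ambient metric, and its critical points are the \emph{Willmore surfaces}. A round 2-sphere has $W=4\pi$.

In genus zero and in a round ambient sphere, the critical points are very rigid.

\begin{theorem}\cite{Bryant,Ejiri,Montiel,Musso}
Up to M\"obius transformations, every Willmore 2-sphere in $S^4$ is the twistor projection of a rational curve or a compactified Euclidean minimal surface with planar ends. Its energy belongs to $4\pi\Z$.
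\end{theorem}

Ma, Wang and Wang \cite{MWW} carried the classification to $S^5$ by means of adjoint transforms, and Ma, Pedit and Wang \cite{MPW} treated all $S^n$. As explained in \cite[Section 1]{MWW}, duality of harmonic maps and a theorem of Burstall and Rawnsley \cite{BR} give $W\in2\pi\Z$ for every Willmore 2-sphere in $S^n$.

One may ask whether this rigidity extends to the other projective spaces. There are reasons to expect so. Minimal 2-spheres in $\C P^n$, like those in $S^n$, come from rational curves \cite{EW} and have quantized area. In $\C P^2$, with holomorphic sectional curvature $4$, Montiel and Urbano \cite{MU} wrote $W=\frac12(W^++W^-)$ and showed that twistor holomorphic surfaces minimize $W^+$ or $W^-$, with a value fixed by topology. An immersed rational curve of degree $d$ is a Willmore 2-sphere with $W=4\pi d$, and the double cover of $\R P^2$ is one with $W=4\pi$.

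In this paper we show that the answer is negative. A surface in a 4-manifold is called \emph{superconformal} if its curvature ellipse is everywhere a circle or a point. Twistor holomorphic surfaces of either spin have this property.

\begin{theorem}\label{main}
There is a real analytic Willmore immersion $F:S^2\to\C P^2$ such that
\begin{enumerate}
\item $\dfrac{36\pi}{5}\le W(F)<\dfrac{61\pi}{8}$; in particular, $W(F)\notin\pi\Z$;
\item $F$ has a double point;
\item $F$ is neither minimal nor superconformal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $M$ be a compact rank one symmetric space of dimension at least $3$. The energies of all Willmore 2-spheres in $M$ belong to $\pi\Z$ if and only if $M$ has constant curvature.
\end{corollary}

In $S^n$, a surface with a double point has $W\ge8\pi$ by the inequality of Li and Yau \cite{LY}. The reason for its failure in Theorem~\ref{main} is local, and the same failure occurs in general.

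\begin{theorem}\label{thm-LY}
Let $p$ be a point of a Riemannian manifold of dimension $n\ge4$ where the Weyl tensor does not vanish. Then every neighborhood of $p$ contains an immersed 2-sphere with a double point and with $W<8\pi$.
\end{theorem}

The construction of $F$ rests on three observations.
\begin{enumerate}
\item (Reduction.) On surfaces swept out by Hopf circles along a curve in $\R P^2$, the functional $W$ becomes a one-dimensional integral with a non-negative integrand.
\item (Two degenerations.) A sphere of this kind with a double point can shrink to a Euclidean Whitney sphere, or it can split into two projective lines. Each degeneration costs at least $8\pi$.
\item (Strict inequality.) A Whitney sphere of intermediate size costs less than $8\pi$, so the infimum is attained.
\end{enumerate}

Reducing $W$ to an integral over curves goes back to Langer and Singer \cite{LS} and to Bryant and Griffiths \cite{BG}. Obtaining compactness from a strict inequality due to the Weyl tensor is Aubin's idea in the Yamabe problem \cite{Aubin}. For the Whitney sphere as a Willmore surface, see \cite{CU}. Earlier existence results for Willmore spheres in curved manifolds include the perturbation results of Mondino \cite{Mondino} and the minimization results of \cite{KMS,MR}. In contrast with those, our ambient metric is a fixed symmetric one, and the sphere is found together with explicit bounds for its energy.

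Our result is a counterexample and falls short of a classification. We do not know the exact value of $W(F)$, nor whether $\C P^2$ contains infinitely many non-congruent immersed Willmore 2-spheres with non-quantized energy. It has no bearing on the Willmore problem in $S^n$ for higher genus; for tori, see \cite{NW}.

Section~2 describes the rotational surfaces, and Section~3 solves the reduced variational problem. In Section~4 we show that the solution closes up analytically, and prove Theorem~\ref{main} and Corollary~\ref{cor}. Section~5 contains the proof of Theorem~\ref{thm-LY}.

\section{Rotational surfaces in $\C P^2$}

On the affine chart $\C^2\subset\C P^2$, the Fubini--Study metric is
\[
g=\frac{(1+|w|^2)|\d w|^2-|\bar w\cdot\d w|^2}{(1+|w|^2)^2}.
\]
The distance $r$ from the origin satisfies $|w|=\tan r$. The maps $w\mapsto e^{i\theta}w$ and $w\mapsto\bar w$ generate a group $O(2)$ of isometries. The fixed set of the conjugation is a totally geodesic, totally real $\R P^2$. Put
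\[
w=e^{\tau+i\theta}(\cos\phi,\sin\phi),\qquad x=\cos^2r=\frac1{1+e^{2\tau}},\qquad \frac{\d x}{\d\tau}=-2x(1-x).
\]
In these variables $g$ pulls back to $x(1-x)(\d\tau^2+\d\theta^2)+(1-x)\,\d\phi^2$.

Any regular curve in the $(\tau,\phi)$-plane has a parameter $\sigma$ and an angle function $\alpha$ such that
\begin{equation}\label{eq-profile}
\dot\tau=\cos\alpha,\qquad\dot\phi=\sqrt x\,\sin\alpha,
\end{equation}
where the dot denotes $\d/\d\sigma$. We write $y=\sin\alpha$ throughout. The curve generates the $O(2)$-equivariant immersion
\begin{equation}\label{eq-F}
F(\sigma,\theta)=e^{\tau(\sigma)+i\theta}\bigl(\cos\phi(\sigma),\sin\phi(\sigma)\bigr).
\end{equation}
Its induced metric is $f^2(\d\sigma^2+\d\theta^2)$, where $f=\sin r\cos r=\sqrt{x(1-x)}$.

Along $\theta=0$, let $e_r,e_\phi$ be the unit polar frame of $\R P^2$, whose metric is $\d r^2+\sin^2r\,\d\phi^2$. If $J$ is the complex structure, a tangent frame $e_1,e_2$ and a normal frame $n_1,n_2$ are given by
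\[
e_1=\cos\alpha\,e_r+y\,e_\phi,\quad e_2=Je_r=f^{-1}\partial_\theta,\quad
n_1=-y\,e_r+\cos\alpha\,e_\phi,\quad n_2=Je_\phi .
\]
We extend them by rotation.

\begin{lemma}\label{lem-B}
The second fundamental form of $F$ is given by
\begin{equation}\label{eq-B}
fB_{11}=(\dot\alpha+xy)\,n_1,\qquad fB_{22}=(2x-1)y\,n_1,\qquad fB_{12}=xy\,n_2 .
\end{equation}
\end{lemma}

\begin{proof}
As $\R P^2$ is totally geodesic, $\nabla_{e_1}e_r=y\cot r\,e_\phi$ and $\nabla_{e_1}e_\phi=-y\cot r\,e_r$. Since $J$ is parallel, it follows that
\[
\nabla_{e_1}e_1=(f^{-1}\dot\alpha+y\cot r)\,n_1,\qquad \nabla_{e_1}e_2=y\cot r\,n_2 .
\]
The Killing field $\partial_\theta$ has length $f$, so $\nabla_{e_2}e_2=-\nabla\log f=-2\cot2r\,e_r$. The normal part of $e_r$ is $-y\,n_1$. It remains to use $f\cot r=x$ and $2f\cot2r=2x-1$.
\end{proof}

Since $\frac12|B^\circ|^2=\frac14|B_{11}-B_{22}|^2+|B_{12}|^2$, we obtain
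\begin{equation}\label{eq-L}
\frac12|B^\circ|^2\,\d A=\frac14L\,\d\sigma\,\d\theta,\qquad
L:=\bigl(\dot\alpha+(1-x)y\bigr)^2+4x^2y^2 .
\end{equation}
We need a second expression for $L$. Define
\begin{equation}\label{eq-V}
V(\tau,\alpha):=(3x-1)^2y^2+4x(1-x)=q^2y^2+4x(1-x)\cos^2\alpha,
\end{equation}
where $q:=\sqrt{(1-x)^2+4x^2}$. By \eqref{eq-profile},
\[
\frac{\d}{\d\sigma}\bigl[(1-x)\cos\alpha\bigr]=2x(1-x)\cos^2\alpha-(1-x)y\dot\alpha .
\]
Therefore
\begin{equation}\label{eq-LV}
L=\dot\alpha^2+V-2\frac{\d}{\d\sigma}\bigl[(1-x)\cos\alpha\bigr].
\end{equation}
From $q^2=5x^2-2x+1\ge\frac45$ and $\dot x=-2x(1-x)\cos\alpha$, we also get
\begin{equation}\label{eq-Vlow}
V\ge\tfrac45\,y^2,\qquad V\ge4x(1-x)\ge2|\dot x| .
\end{equation}

\section{The reduced variational problem}

Let $\A$ be the set of pairs $(\tau,\alpha)$ of functions on $\R$ such that
\[
\alpha\in H^1_{\rm loc}(\R),\qquad\dot\tau=\cos\alpha,\qquad\alpha(-\infty)=0,\qquad\alpha(+\infty)=\pi .
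\]
For such a pair, $\tau\to-\infty$ and $x\to1$ at both ends. Thus the profile curve leaves the origin and returns to it. The last term of \eqref{eq-LV} integrates to zero, and we may define
\begin{equation}\label{eq-E}
\E(\tau,\alpha):=\int_\R L\,\d\sigma=\int_\R(\dot\alpha^2+V)\,\d\sigma,\qquad m:=\inf_\A\E .
\end{equation}
Whenever \eqref{eq-F} extends to a smooth immersion of $S^2$, formulas \eqref{eq-W} and \eqref{eq-L} give
\begin{equation}\label{eq-WE}
W(F)=4\pi+\frac\pi2\,\E(\tau,\alpha).
\end{equation}

\subsection{Bounds for the infimum}

\begin{proposition}\label{prop-bounds}
We have $\frac{32}5\le m<\frac{29}4$.
\end{proposition}

\begin{proof}
Completing the square gives
\[
L=(\dot\alpha-qy)^2+2(q+1-x)\,y\dot\alpha .
\]
By the Cauchy--Schwarz inequality, $q\ge\frac35(1-x)+\frac45(2x)=\frac35+x$. Hence $L\ge\frac{16}5y\dot\alpha$ wherever $y\dot\alpha\ge0$. This also holds elsewhere, because $L\ge0$. Since $\int y\dot\alpha\,\d\sigma=2$, the lower bound follows.

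For the upper bound, fix $\varepsilon>0$ and consider the pair in $\A$ given by
\begin{equation}\label{eq-test}
y=\operatorname{sech}2\sigma,\qquad\cos\alpha=-\tanh2\sigma,\qquad e^{2\tau}=\varepsilon^2y .
\end{equation}
It satisfies $\dot\alpha=2y$. With $\xi=1-x=\varepsilon^2y/(1+\varepsilon^2y)$, we have $L=(8-4\xi+5\xi^2)y^2$. So
\begin{equation}\label{eq-Etest}
\E=\frac12\int_0^\pi(8-4\xi+5\xi^2)\,y\,\d\alpha .
\end{equation}
Take $\varepsilon=1$. Then
\[
y\xi=y-1+\frac1{1+y},\qquad y\xi^2=y-2+\frac3{1+y}-\frac1{(1+y)^2}.
\]
The integrals of $(1+y)^{-1}$ and $(1+y)^{-2}$ over $[0,\pi]$ are $2$ and $\frac43$. Therefore
\[
\E=8-2(4-\pi)+\frac52\Bigl(\frac{20}3-2\pi\Bigr)=\frac{50}3-3\pi<\frac{29}4 .\qedhere
\]
\end{proof}

\subsection{Existence of a minimizer}

\begin{proposition}\label{prop-exist}
The infimum $m$ is attained by a pair with $0\le\alpha\le\pi$.
\end{proposition}

\begin{proof}
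Let $(\tau_k,\alpha_k)$ be a minimizing sequence with $\E<\frac{29}4$. Replacing $\alpha_k$ by $\arccos(\cos\alpha_k)$ changes neither $\tau_k$ nor $\dot\alpha_k^2+V$. So we may assume $0\le\alpha_k\le\pi$. By \eqref{eq-Vlow}, the total variation of $\cos\alpha_k$ is
\begin{equation}\label{eq-TV}
\int|y_k\dot\alpha_k|\,\d\sigma\le\frac{\sqrt5}4\int\Bigl(\dot\alpha_k^2+\frac45y_k^2\Bigr)\d\sigma<\frac{29\sqrt5}{16}<5 .
\end{equation}

After translating $\sigma$, there is $b_k>0$ such that $\alpha_k(0)=\frac\pi4$, $\alpha_k(b_k)=\frac{3\pi}4$, and $\frac\pi4\le\alpha_k\le\frac{3\pi}4$ on $[0,b_k]$. Since $V\ge\frac25$ on this interval, $b_k$ is bounded. Along a subsequence, $\alpha_k\to\alpha$ locally uniformly and weakly in $H^1_{\rm loc}$. The limit satisfies $\int(\dot\alpha^2+y^2)\,\d\sigma<\infty$. Hence $\alpha(\pm\infty)$ exist and belong to $\{0,\pi\}$.

\emph{The limit has the correct ends.} Suppose $\alpha(+\infty)=0$. For large $k$, the function $\cos\alpha_k$ starts at $1$, decreases to $-1/\sqrt2$ at $b_k$, later comes arbitrarily close to $1$, and ends at $-1$. Its total variation is then at least $4+\sqrt2-o(1)$, contradicting \eqref{eq-TV}. The case $\alpha(-\infty)=\pi$ is excluded in the same way. So $\alpha(-\infty)=0$ and $\alpha(+\infty)=\pi$.

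\emph{The surfaces do not shrink.} Suppose $\tau_k(0)\to-\infty$ along a subsequence. As $|\dot\tau_k|\le1$, we have $x_k\to1$ locally uniformly. Lower semicontinuity yields
\[
m\ge\int(\dot\alpha^2+4y^2)\,\d\sigma\ge4\int y\dot\alpha\,\d\sigma=8,
\]
which contradicts Proposition~\ref{prop-bounds}.

\emph{The surfaces do not split.} Suppose $\tau_k(0)\to+\infty$ along a subsequence, so that $x_k\to0$ locally uniformly. For fixed $T$,
\[
\liminf_k\int_{-T}^T(\dot\alpha_k^2+V)\,\d\sigma\ge\int_{-T}^T(\dot\alpha^2+y^2)\,\d\sigma\ge2\bigl(\cos\alpha(-T)-\cos\alpha(T)\bigr).
\]
The right side tends to $4$ as $T\to\infty$. On each half-line outside $[-T,T]$, the function $x_k$ runs between $1$ and $x_k(\pm T)=o(1)$. By \eqref{eq-Vlow}, each half-line contributes at least $2-o(1)$ to $\E$. Thus $m\ge8$, again a contradiction.

So $\tau_k(0)$ is bounded. Along a subsequence, $\tau_k\to\tau$ locally uniformly, with $\dot\tau=\cos\alpha$. Then $(\tau,\alpha)\in\A$, and $\E(\tau,\alpha)\le m$ by lower semicontinuity.
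\end{proof}

\subsection{The Euler--Lagrange equations}

From now on $(\tau,\alpha)$ is this minimizer. We have $|V_\tau|\le Cx(1-x)$. This function is integrable by \eqref{eq-Vlow}, and it changes by a bounded factor under bounded changes of $\tau$. So we may differentiate $\E$ under the integral sign in the variations below, and define
\[
\lambda(\sigma):=\int_{-\infty}^\sigma V_\tau\,\d\sigma' .
\]
Adding a constant to $\tau$ gives $\lambda(+\infty)=0$. Next vary $\alpha$ by $\psi\in C_c^\infty(\R)$, keeping $\tau$ fixed for large positive $\sigma$. The variation of $\tau$ is $\int_\sigma^\infty y\psi\,\d\sigma'$, and Fubini's theorem gives
\[
\int\bigl(2\dot\alpha\dot\psi+V_\alpha\psi+\lambda y\psi\bigr)\,\d\sigma=0 .
\]
Hence the minimizer solves the real analytic system
\begin{equation}\label{eq-EL}
\ddot\alpha=\Bigl((3x-1)^2\cos\alpha+\frac\lambda2\Bigr)y,\qquad\dot\tau=\cos\alpha,\qquad\dot\lambda=V_\tau,
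\end{equation}
with $\lambda(\pm\infty)=0$, where
\[
V_\tau=-2x(1-x)\bigl[6(3x-1)y^2+4(1-2x)\bigr].
\]
In particular, it is real analytic.

\section{The Willmore 2-sphere}

Define $\phi$ by \eqref{eq-profile} with $\phi(0)=0$, and $F$ by \eqref{eq-F}. We regard $F$ as a map on $\C\setminus\{0\}$ through $z=e^{\sigma+i\theta}$.

\begin{lemma}\label{lem-poles}
$F$ extends to a real analytic immersion of $S^2=\C\cup\{\infty\}$, with $F(0)=F(\infty)=0$. Moreover,
\begin{equation}\label{eq-first}
\dot\alpha^2-V+\lambda\cos\alpha\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\sigma\to-\infty$, and put $u=e^{2\tau}$. Since $\dot\tau\to1$, we have $u=O(e^\sigma)$, and hence $\lambda=O(e^\sigma)$. The first equation of \eqref{eq-EL} has the form $\ddot\alpha=Q(\sigma)\alpha$ with $Q\to4$. As $\alpha\ge0$ and $\alpha\to0$, the maximum principle gives $\alpha=O(e^\sigma)$. Then $\ddot\alpha=O(e^\sigma)$, and so $\dot\alpha=O(e^\sigma)$. The left side of \eqref{eq-first} is constant by \eqref{eq-EL} and tends to zero. This proves \eqref{eq-first}.

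In the variables $(\alpha,\beta,u,\lambda)$, where $\beta=\dot\alpha$, the system \eqref{eq-EL} is autonomous and analytic near the equilibrium $0$. Its linear part is
\[
\dot\alpha=\beta,\qquad\dot\beta=4\alpha,\qquad\dot u=2u,\qquad\dot\lambda=8u .
\]
The eigenvalues are $2,2,0,-2$, and the eigenvalue $2$ has the two eigenvectors $(1,2,0,0)$ and $(0,0,1,4)$.

Our orbit is $O(e^\sigma)$, so it lies on the strong unstable manifold of $0$. This is an analytic surface tangent to those two eigenvectors. The vector field restricted to it has linear part $2\,{\rm Id}$, which has no resonances. By Poincar\'e's linearization theorem \cite{Arnold}, the flow on this surface is multiplication by $e^{2\sigma}$ in suitable analytic coordinates.

It follows that $\alpha$ and $u$ are convergent power series in $t=e^{2\sigma}=|z|^2$ without constant term. Since $u>0$ and $\dot u/u\to2$, the analytic function $u/t$ is positive at $t=0$. Also $\d\phi/\d t=\sqrt x\,y/(2t)$ is analytic at $t=0$. Therefore
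\[
F=z\,\sqrt{u/t}\;(\cos\phi,\sin\phi)
\]
is an analytic immersion near $z=0$.

The system \eqref{eq-EL} is invariant under $(\sigma,\alpha,\lambda)\mapsto(-\sigma,\pi-\alpha,-\lambda)$, and $\lambda(+\infty)=0$. So the same argument applies at $z=\infty$, in the coordinate $1/\bar z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $F$ is Willmore, by symmetric criticality \cite{Palais}. The $L^2$-gradient of $W$ at $F$ is a smooth $O(2)$-invariant normal field. Along $\theta=0$, the conjugation fixes $n_1$ and reverses $n_2$. So away from the poles the gradient is $\psi(\sigma)n_1$ for some function $\psi$.

A variation field $\eta(\sigma)n_1$ with $\eta\in C_c^\infty(\R)$ is realized by deforming a compact piece of the profile curve. After reparametrization according to \eqref{eq-profile}, the deformed curves give pairs in $\A$. They generate smooth spheres which agree with $F$ near the poles. By \eqref{eq-WE} and the minimizing property, the first variation of $W$ is zero. Hence $\psi=0$, and by continuity $F$ is Willmore on all of $S^2$.

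Statement 1 follows from \eqref{eq-WE} and Proposition~\ref{prop-bounds}. Statement 2 is contained in Lemma~\ref{lem-poles}.

For statement 3, formula \eqref{eq-B} shows that $F$ is minimal only if $\dot\alpha\equiv-(3x-1)y$. It is superconformal only if $(\dot\alpha+(1-x)y)^2\equiv4x^2y^2$. By analyticity, the latter means that
\[
\dot\alpha\equiv(3x-1)y\qquad\text{or}\qquad\dot\alpha\equiv-(1+x)y .
\]
The last equation would make $\cos\alpha$ non-decreasing, which is incompatible with its limits. In the other two cases, $\dot\alpha^2=(3x-1)^2$ at a point where $\alpha=\frac\pi2$. But at such a point \eqref{eq-first} gives $\dot\alpha^2=(3x-1)^2+4x(1-x)$, with $0<x<1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the case of constant curvature, a Willmore 2-sphere lifts to $S^n$, and its energy is in $2\pi\Z$ by the result quoted in the introduction.

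For the other cases, let $N\subset M$ be a component of the fixed set of an isometry. Then $N$ is totally geodesic, so a surface in $N$ has the same energy in $M$. The gradient of $W$ in $M$ is fixed by the isometry, hence tangent to $N$. Thus a Willmore surface of $N$ is also a Willmore surface of $M$. We apply this, for $n\ge2$, to the inclusions
\[
\C P^2\subset\C P^n\subset\mathbb HP^n,\qquad\mathbb HP^2\subset\mathbb OP^2,
\]
and use Theorem~\ref{main}.
\end{proof}

\section{The Li--Yau inequality and the Weyl tensor}

Let $F_\varepsilon$ be the surface generated by the pair \eqref{eq-test}, with $\phi(0)=0$, and put $f_\varepsilon=F_\varepsilon/\varepsilon$. Explicitly,
\[
f_\varepsilon=z\sqrt{\frac2{1+|z|^4}}\,(\cos\phi_\varepsilon,\sin\phi_\varepsilon),\qquad
\phi_\varepsilon=\int_0^\sigma\frac{y\,\d\sigma'}{\sqrt{1+\varepsilon^2y}},\qquad y=\frac{2|z|^2}{1+|z|^4}.
\]
These are immersions of $S^2$ in $\C^2$, which depend smoothly on $\varepsilon^2$ up to $\varepsilon=0$. From \eqref{eq-WE} and \eqref{eq-Etest},
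\begin{equation}\label{eq-expand}
W(F_\varepsilon)=8\pi-\frac{\pi^2}2\varepsilon^2+O(\varepsilon^4).
\end{equation}

The limit $f_0$ is a Whitney sphere, and its Euclidean energy is $8\pi$. Since $\phi_0$ increases by $\pi/2$, its two tangent planes at the origin are orthogonal. So every nearby immersion in $\R^4$ has a double point, and has $W\ge8\pi$ by \cite{LY}. Thus $f_0$ is Willmore in $\R^4$, and by symmetry also in $\R^n$ for $n\ge4$.

\begin{proof}[Proof of Theorem~\ref{thm-LY}]
Let $\delta$ be the Euclidean metric of $\R^n$. For a symmetric 2-tensor $h$ with homogeneous quadratic coefficients, put
\[
\ell(h)=\frac{\d}{\d s}\Big|_{s=0}W(f_0;\delta+sh).
\]
This linear form vanishes on two kinds of tensors:
\begin{enumerate}
\item $h=v\delta$ with $v$ a quadratic polynomial, because $W$ is conformally invariant;
\item $h=\mathcal L_X\delta$ with $X$ a cubic vector field, because $f_0$ is Willmore.
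\end{enumerate}
The tensors of the second kind are exactly those for which $\delta+h$ has zero curvature at the origin. Those of the first kind realize all curvature tensors with zero Weyl part. Hence $\ell(h)=\bar\ell(\mathsf W)$, where $\mathsf W$ is the Weyl tensor of $\delta+h$ at the origin and $\bar\ell$ is a linear form on the space of Weyl tensors.

We claim that $\bar\ell\ne0$. In the affine chart of $\C P^2\times\R^{n-4}$, dilation by $\varepsilon^{-1}$ turns the metric, up to a constant factor, into $\delta+\varepsilon^2h_0+O(\varepsilon^4)$ with $h_0$ quadratic. The difference $f_\varepsilon-f_0=O(\varepsilon^2)$ does not affect the energy at order $\varepsilon^2$, since $f_0$ is Willmore. So \eqref{eq-expand} gives $\ell(h_0)=-\pi^2/2$.

Now let $\mathsf W_p\ne0$ be the Weyl tensor at $p$, and identify the tangent space with $\R^n$. For $S\in O(n)$, the expansion of the metric in normal coordinates gives
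\[
W\bigl(\exp_p(\varepsilon Sf_0)\bigr)=8\pi+\varepsilon^2\,\bar\ell(S^{-1}\mathsf W_p)+O(\varepsilon^3).
\]
For $n\ge4$, the Weyl tensors form a non-trivial irreducible representation of $O(n)$ \cite[Chapter 1]{Besse}. Therefore the function $S\mapsto\bar\ell(S^{-1}\mathsf W_p)$ has mean zero and does not vanish identically. Choose $S$ where it is negative, and take $\varepsilon$ small. The resulting sphere passes twice through $p$ and has $W<8\pi$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Arnold} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, Springer, 1983.
\bibitem{Aubin} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976).
\bibitem{Besse} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{Bryant} R. Bryant, A duality theorem for Willmore surfaces, J. Differential Geom. 20 (1984).
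\bibitem{BG} R. Bryant, P. Griffiths, Reduction for constrained variational problems and $\int\frac12k^2\,ds$, Amer. J. Math. 108 (1986).
\bibitem{BR} F. Burstall, J. Rawnsley, \emph{Twistor Theory for Riemannian Symmetric Spaces}, Lecture Notes in Math. 1424, Springer, 1990.
\bibitem{CU} I. Castro, F. Urbano, Willmore surfaces of $\R^4$ and the Whitney sphere, Ann. Global Anal. Geom. 19 (2001).
\bibitem{EW} J. Eells, J. C. Wood, Harmonic maps from surfaces to complex projective spaces, Adv. Math. 49 (1983).
\bibitem{Ejiri} N. Ejiri, Willmore surfaces with a duality in $S^N(1)$, Proc. London Math. Soc. 57 (1988).
\bibitem{KMS} E. Kuwert, A. Mondino, J. Schygulla, Existence of immersed spheres minimizing curvature functionals in compact 3-manifolds, Math. Ann. 359 (2014).
\bibitem{LS} J. Langer, D. Singer, Curves in the hyperbolic plane and mean curvature of tori in 3-space, Bull. London Math. Soc. 16 (1984).
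\bibitem{LY} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982).
\bibitem{MPW} X. Ma, F. Pedit, P. Wang, Classification of Willmore 2-spheres in $S^n$, arXiv:2512.00540.
\bibitem{MWW} X. Ma, C. Wang, P. Wang, Classification of Willmore 2-spheres in the 5-dimensional sphere, arXiv:1409.2427.
\bibitem{Mondino} A. Mondino, The conformal Willmore functional: a perturbative approach, J. Geom. Anal. 23 (2013).
\bibitem{MR} A. Mondino, T. Rivi\`ere, Willmore spheres in compact Riemannian manifolds, Adv. Math. 232 (2013).
\bibitem{Montiel} S. Montiel, Willmore two-spheres in the four-sphere, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{MU} S. Montiel, F. Urbano, A Willmore functional for compact surfaces in the complex projective plane, J. Reine Angew. Math. 546 (2002).
\bibitem{Musso} E. Musso, Willmore surfaces in the four-sphere, Ann. Global Anal. Geom. 8 (1990).
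\bibitem{NW} R. Ni, P. Wang, The Willmore conjecture for 2-tori in the $n$-sphere, arXiv:2612.14351.
\bibitem{Palais} R. Palais, The principle of symmetric criticality, Comm. Math. Phys. 69 (1979).
\end{thebibliography}
}

\end{document}
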